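# Erasure/List Random Coding Exponents Are Optimal Only for Reversible Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the random coding exponents of Forney's erasure/list decoder are the best that any code can attain on a discrete memoryless channel. The answer depends on a symmetry, which we call reversibility, between the transmitted codeword and its dominant competitor. When reversibility fails, we construct codes that improve both exponents at once. This happens at rates up to capacity, includes the decision feedback exponent, and is typical of channels with at least three inputs and three outputs. When reversibility holds, we prove a matching converse for all codes of the given composition, for non-degenerate channels, rates slightly below the critical rate, and small thresholds of either sign. In that region, random coding is therefore optimal if and only if an explicit cycle identity holds. The converse extends to unknown channels. For narrow families of binary-input channels it gives the exact universally achievable exponents, and shows that the competitive minimax fraction of Huleihel, Weinberger and Merhav cannot be raised by any choice of code.

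## I. Introduction

A decoder that may erase, or output a list, has two error exponents. One belongs to the event that the correct message is missed, and the other to the acceptance of wrong messages. Forney [1] found the optimal decoder for a given code, in which a threshold $T$ sets the difference between the two exponents, and he bounded its performance by random coding. Related bounds for fixed composition codes appear in [5], [6]. Somekh-Baruch and Merhav [3] obtained the exact exponents of the ensemble.

These exponents are also the benchmark for unknown channels. Universal erasure decoders were studied in [6], [7] and, recently, [11]. Merhav and Feder [4] asked what fraction of the benchmark can be guaranteed without knowing the channel. Huleihel, Weinberger and Merhav [2] computed this fraction, $\xi^*(R,T)$, and found numerically that it can be less than one.

Both the benchmark and the fraction describe random codes. In ordinary decoding this costs nothing at high rates, where random coding meets the sphere-packing bound. For $T\ne0$ the available converses are weaker. Viterbi's bounds [8] concern very noisy channels, the outer bounds of [9] are designed for codes with feedback, and the converse of [10] is again for an ensemble. So two questions remain. Are the random coding exponents the true ones? Is the loss found in [2] caused by ignorance of the channel, or by the choice of code?

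The dominant error event involves a transmitted letter $X$, a competing letter $X'$ and an output letter $Y$. We call it *reversible* if $(X,X')$ and $(X',X)$ have the same law. Our conclusions are as follows.

1. Reversibility is necessary. Without it, random coding is strictly suboptimal, in the erasure mode and in the list mode, above the critical rate as well as below it (Theorem 2).
2. Slightly below the critical rate, and for small $|T|$, reversibility is also sufficient (Theorem 1). This determines the optimal exponents there for every binary-input channel with positive transition probabilities, among others.
3. In the same region, for narrow binary-input families, $\xi^*(R,T)$ is the exact limit over all codes of the given composition (Theorem 3).

Our converse does not reach rates above the critical rate, and we do not find the optimal exponents when reversibility fails.

Section II fixes notation and Section III describes the model. Section IV states and discusses the results. Section V contains the main proofs, and the appendices prove three lemmas.

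## II. Notation Conventions

The alphabets $\mathcal X$ and $\mathcal Y$ are finite, with $|\mathcal X|\ge2$. Vectors are in boldface, and a channel or distribution evaluated at vectors means its memoryless extension. Logarithms are natural and $h$ is the binary entropy function. We use the standard estimates of the method of types [6].

For arrays $V$ and $f$ on the same finite set, $\langle V,f\rangle=\sum Vf$, and $|V|$ is the $\ell_1$ norm. We write $a_n\lesssim b_n$ if $\limsup_n n^{-1}\log(a_n/b_n)\le0$, and $a_n\doteq b_n$ if this holds in both directions.

## III. Model Formulation and Short Background

### A. Known Channel

All channels have strictly positive transition probabilities. As in [2], an input distribution $P$ is fixed, and we take it to have full support. A *code sequence of rate $R$* consists of codes $\mathcal C=(\mathbf x_1,\dots,\mathbf x_M)$ of length $n$, with $M\doteq e^{nR}$, whose words share a composition $P_n\to P$.

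A decoder accepts message $m$ when $\mathbf y\in\mathcal R_m$. It is an erasure decoder if the regions are disjoint, and a list decoder in general. Its two error measures are
$$
\Pr\{\mathcal E_1\}=\frac1M\sum_m\sum_{\mathbf y\notin\mathcal R_m}W(\mathbf y|\mathbf x_m),\qquad
\Pr\{\mathcal E_2\}=\frac1M\sum_m\sum_{\mathbf y\in\mathcal R_m}\sum_{m'\ne m}W(\mathbf y|\mathbf x_{m'}).
$$
The second is the undetected error probability, or the mean number of wrong messages on the list. The *optimal exponent* $E^*(R,T)$ is the supremum of all $E$ for which some code sequence and decoders satisfy
$$
\Pr\{\mathcal E_1\}\lesssim e^{-nE},\qquad \Pr\{\mathcal E_2\}\lesssim e^{-n(E+T)}.
$$

It is useful to measure $\mathcal E_1$ on a channel $W_1$ and $\mathcal E_2$ on a possibly different channel $W_2$. Minimizing $\Pr\{\mathcal E_1\}+e^{nT}\Pr\{\mathcal E_2\}$ term by term gives
$$
\Gamma(\mathcal C;W_1,W_2,T)=\frac1M\sum_m\sum_{\mathbf y}\min\Big\{W_1(\mathbf y|\mathbf x_m),\;e^{nT}\sum_{m'\ne m}W_2(\mathbf y|\mathbf x_{m'})\Big\}.\tag{1}
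$$
For $W_1=W_2=W$ the minimizer is Forney's decoder, whose regions are disjoint when $T\ge0$ and ties are erased. Thus $E^*(R,T)$ is the best exponent of $\Gamma$.

Let $E_r(R,T)$ be the exponent of $\mathbb E\,\Gamma$ when the codewords are independent and uniform on the type class. By [2, Lemma 1], this is the exact random coding exponent denoted $E_1(R,T)$ in [2].

The dominant error event is described by Forney's parameters. Let $0<u<1$, $0\le\rho\le1$ and $s=\rho u$. For functions $a,b$ on $\mathcal X$ with zero mean under $P$, put
$$
A(y)=\sum_xP(x)e^{a(x)}W_1(y|x)^{1-s},\quad B(y)=\sum_xP(x)e^{b(x)}W_2(y|x)^u,\quad \Lambda=\log\sum_yA(y)B(y)^\rho .
$$
If $\rho>0$, choose $(a,b)$ to minimize $\Lambda$. If $\rho=0$, take $a=0$ and choose $b$ to minimize $\sum_yA(y)\log B(y)$. Both objectives are strictly convex and coercive, so the choice is unique. Define
$$
q(y)=A(y)B(y)^\rho e^{-\Lambda},\quad \alpha_y(x)=\frac{P(x)e^{a(x)}W_1(y|x)^{1-s}}{A(y)},\quad \beta_y(x)=\frac{P(x)e^{b(x)}W_2(y|x)^u}{B(y)},
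$$
and the *tilted law*
$$
Q(x,x',y)=q(y)\,\alpha_y(x)\,\beta_y(x').\tag{2}
$$
Stationarity says that $X$ and $X'$ both have law $P$ under $Q$. Let $J=Q_{XX'}$. We call $Q$ **reversible** if $J$ is a symmetric matrix.

Set
$$
T(u,\rho)=\mathbb E_Q\log W_1(Y|X)-\mathbb E_Q\log W_2(Y|X').
$$
We say that $(u,\rho)$ *generates* $(R,T)$ if $T=T(u,\rho)$ and either $\rho<1$ and $R=I_Q(X';Y)>0$, or $\rho=1$ and $0<R\le I_Q(X';Y)$.

Let $Q^0$ be the tilted law for $W_1=W_2=W$ and $(u,\rho)=(1/2,1)$. The critical rate for the composition $P$ is $R_{\rm cr}=I_{Q^0}(X';Y)$. We call $W$ *regular* if the rows of the matrix $\big(\sqrt{W(y|x)}\big)$ are linearly independent. For binary input, this only requires the two rows to differ.

**Lemma 1.**

(a) If $W_1=W_2=W$ and $(u,\rho)$ generates $(R,T)$, then
$$
E_r(R,T)=D(Q_{XY}\|P\times W)+I_Q(X';Y)-R=-\Lambda-\rho R-sT .
$$

(b) Let $\rho=1$ and $N_s(x,x')=\sum_yW_1(y|x)^{1-s}W_2(y|x')^s$. Then $Q$ is reversible if and only if, for all $x,x',x''$,
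$$
N_s(x,x')\,N_s(x',x'')\,N_s(x'',x)=N_s(x,x'')\,N_s(x'',x')\,N_s(x',x).\tag{3}
$$

(c) Let $\Omega(s;W_1,W_2)=-\min_{a,b}\Lambda$ at $(u,\rho)=(s,1)$, and
$$
E_0(W_1,W_2,T)=\max_{0\le s\le1}\,[\Omega(s;W_1,W_2)-sT].\tag{4}
$$
Suppose that $W$ is regular and $\varepsilon=|T|+|W_1-W|+|W_2-W|$ is small. Then $E_0$ is smooth in its arguments, and the maximizer satisfies $s=1/2+O(\varepsilon)$ and $T(s,1)=T$. Its tilted law is $Q=Q^0+O(\varepsilon)$.

The proof is in Appendix A. Condition (3) is Kolmogorov's cycle criterion, and it always holds when $|\mathcal X|=2$.

### B. Unknown Channel

Let $\{W_\theta\}$ be a continuous family of channels indexed by a compact set $\Theta$. A pair of continuous functions $(e_1,e_2)$ on $\Theta$ is *universally achievable* at rate $R$ if one sequence of codes and decoders satisfies $\Pr_\theta\{\mathcal E_i\}\lesssim e^{-ne_i(\theta)}$ for $i=1,2$ and all $\theta$.

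Write $E(\theta)$ for $E_r(R,T)$ on $W_\theta$. The competitive minimax problem of [2], [4] concerns the targets
$$
e_1(\theta)=\xi E(\theta),\qquad e_2(\theta)=\xi E(\theta)+T.\tag{5}
$$
The fraction $\xi^*(R,T)$ is the supremum of the $\xi\in[0,1]$ for which the ensemble average of
$$
\min_{\{\mathcal R_m\}}\ \max_\theta\ \sum_{i=1,2}e^{ne_i(\theta)}\Pr\nolimits_\theta\{\mathcal E_i\}
$$
is $\lesssim1$. Let $\xi^{\rm opt}(R,T)$ be the supremum of the $\xi\in[0,1]$ for which (5) is universally achievable by some code sequence. Clearly $\xi^*\le\xi^{\rm opt}$.

## IV. Results

### A. Exact criterion for the optimality of random coding

**Theorem 1.** Let $W$ be regular. There are $\delta,\kappa>0$, depending only on $W$ and $P$, with the following property. Suppose that
$$
0<R_{\rm cr}-R\le\delta,\qquad |T|\le\kappa\,(R_{\rm cr}-R),\tag{6}
$$
and let $s$ be the maximizer in (4) for $W_1=W_2=W$. If (3) holds, then
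$$
E^*(R,T)=E_r(R,T)=E_0(W,W,T)-R .
$$
If (3) fails, then $E^*(R,T)>E_r(R,T)$.

The second half needs neither regularity nor (6).

**Theorem 2.** Suppose that $(u,\rho)$ generates $(R,T)$ on the channel $W$, and that the tilted law is not reversible. Then $E^*(R,T)>E_r(R,T)$.

The case $\rho=0$ is that of decision feedback. There $E_r(R,T)=0$, so the ensemble cannot combine exponentially rare erasures with an undetected error exponent above $T$. The codes of Theorem 2 do combine them.

**Remark 1.** For a modulo-additive channel and uniform $P$, the results cover codes with no composition constraint. Indeed, after a suitable fixed word is added to all codewords, a fraction $1/\mathrm{poly}(n)$ of them share a composition tending to the uniform one. Passing to this subcode increases $\Gamma$ by at most a polynomial factor.

### B. Exact price of universality

**Theorem 3.** Let $W$ be regular. There are $\delta,\kappa>0$, depending only on $W$ and $P$, such that the following holds under (6). Suppose that $|W_\theta-W|\le\kappa(R_{\rm cr}-R)$ for all $\theta$, and that every pair $(W_\theta,W_{\theta'})$ satisfies (3) for all $s$, as is the case for binary input.

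(a) Let $|e_2(\theta')-e_1(\theta)|\le\kappa(R_{\rm cr}-R)$ for all $\theta,\theta'$. Then $(e_1,e_2)$ is universally achievable if and only if
$$
e_1(\theta)+R\le E_0\big(W_\theta,W_{\theta'},\,e_2(\theta')-e_1(\theta)\big)\quad\text{for all }\theta,\theta'.\tag{7}
$$
When $e_2\ge e_1$, it is achieved by an erasure decoder.

(b) $E(\theta)$ is the optimal exponent of $W_\theta$, and
$$
\xi^{\rm opt}(R,T)=\xi^*(R,T)=\min_{\theta,\theta'}\ \max_{0\le s\le1}\ \frac{\Omega(s;W_\theta,W_{\theta'})-R-sT}{(1-s)E(\theta)+sE(\theta')}.\tag{8}
$$

**Corollary 1.** Let $W$ be a binary symmetric channel (BSC) with crossover probability $p\in(0,1/2)$, and let $(R,T)$ be as in Theorem 3 with $T\ne0$. No sequence of binary codes and decoders attains the optimal exponents $(E(\theta),E(\theta)+T)$ for all crossover probabilities $\theta$ in a neighborhood of $p$.

### C. Discussion and Comparison with Previous Results

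**Example 1.** Consider additive noise modulo 3 with non-uniform probabilities $(p_0,p_1,p_2)$, and uniform $P$. This channel is regular, and $a=b=0$ by symmetry. The matrix $J$ is symmetric exactly when
$$
\sum_{z}\big(p_z^{1-s}p_{z+1}^{u}-p_{z+1}^{1-s}p_z^{u}\big)=\det\big[\,1,\ p_z^{1-s},\ p_z^{u}\,\big]_{z=0,1,2}=0 .
$$
This generalized Vandermonde determinant vanishes if and only if two of the $p_z$ coincide or $u=1-s$. The latter is equivalent to $T=0$.

So with noise $(0.8,0.1,0.1)$, random coding is optimal throughout (6). With noise $(0.8,0.15,0.05)$, it is suboptimal at every generated pair with $T\neq0$, including decision feedback at rates arbitrarily close to capacity.

**Example 2.** The second behavior is typical when $|\mathcal X|,|\mathcal Y|\ge3$. The difference between the two sides of (3) is analytic in $(W,s)$. At $s=1/3$ it is not identically zero in $W$: take Example 1, split an output letter if necessary, and add arbitrary further inputs. Hence, for almost every $W$, (3) holds only at isolated values of $s$. For such a $W$, the matrix $J-J^{\mathsf T}$ is a nonzero analytic function of $(u,\rho)$. Theorem 2 then applies at almost every $(u,\rho)$.

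In ordinary decoding $u=1-s$ and $\alpha_y=\beta_y$, so reversibility is automatic. For that case, Barg and McGregor [12] and Burnashev [13] showed that the random coding exponent of the BSC is exact on an interval below the critical rate. Theorem 1 identifies the extra condition needed when the transmitted word and its competitor are weighted differently.

Product alphabets were known to improve single-letter bounds in particular examples of zero-undetected-error and mismatched decoding [14], [15]. Theorem 2 shows that for Forney's matched decoder such an improvement is the rule. Its proof uses the failure of positive definiteness in tensor powers, a property that also appears in Jelinek's study of the expurgated bound [16]. The gain we obtain may be very small.

The right side of (8) is the lower bound of Merhav and Feder [4] at $\rho=1$. It was shown in [2] that their bound is not always tight, even for the ensemble. In the region of Theorem 3 it is tight for all codes.

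The converse uses three classical devices: the Elias–Bassalygo restriction to a sphere [17], Sidelnikov's power-sum inequality [18], and Komlós's Ramsey-type symmetrization [19] (see also [20]). What is added here is a sphere center that depends on the transmitted word as well as on the output. Reversibility lets us choose it so that the two codewords look alike from the center, with no loss in the exponent. We have not tried to optimize $\delta$ and $\kappa$.

## V. Proofs

### A. Proof of Theorem 2

We first record Forney's bound for block ensembles. Let $P_k$ be a law on $\mathcal X^k$ whose one-letter marginals equal $P$. Form a word from independent $P_k$-blocks, padded with fewer than $k$ letters drawn from $P$. Condition it on its most probable composition $P_n$. This composition has probability at least $1/\mathrm{poly}(n)$, so $P_n\to P$. Draw the codewords independently in this way.

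In (1), use $\min\{f,g\}\le f^{1-s}g^s$, then $(\sum_j g_j)^s\le(\sum_j g_j^u)^\rho$, and then Jensen's inequality. On the type class, $\sum_ia(x_i)$ and $\sum_ib(x_i)$ are $o(n)$, so these weights may be inserted before the conditioning is dropped. This gives
$$
\mathbb E\,\Gamma\lesssim\exp\Big\{n\Big[\rho R+sT+\frac1k\log\sum_{\mathbf y\in\mathcal Y^k}A_k(\mathbf y)B_k(\mathbf y)^\rho\Big]\Big\}.\tag{9}
$$
Here $A_k(\mathbf y)=\sum_{\mathbf x}P_k(\mathbf x)e^{\sum_ia(x_i)}W_1(\mathbf y|\mathbf x)^{1-s}$, and $B_k$ is defined likewise from $B$. The bound holds for any centered $a,b$. For $k=1$ it holds for every sequence $P_n\to P$, since that composition has probability $e^{-o(n)}$.

Now let $W_1=W_2=W$, and suppose that $J$ is not symmetric. Both marginals of $J$ are $P$, so $J-J^{\mathsf T}$ annihilates constants. Hence there are real functions $f,g$ with zero $P$-mean and $f^{\mathsf T}(J-J^{\mathsf T})g\ne0$. For $\psi=f+ig$, the number
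$$
w=\mathbb E_J\big[\psi(X)\overline{\psi(X')}\big]
$$
is not real. So $\operatorname{Re}w^k<0$ for some $k\ge2$.

Let $\varphi_1,\varphi_2$ be the real and imaginary parts of $\prod_{j\le k}\psi(x_j)$. Then
$$
\sum_{l=1,2}\mathbb E_{J^k}[\varphi_l(\mathbf X)\varphi_l(\mathbf X')]=\operatorname{Re}w^k<0 .
$$
Let $\varphi$ be one of the two functions whose term is negative. For small $\zeta>0$, put $P_k(\mathbf x)=P(\mathbf x)(1+\zeta\varphi(\mathbf x))$. This is a distribution with one-letter marginals $P$.

Under $Q^k$, let $\varphi_\alpha=\mathbb E[\varphi(\mathbf X)|\mathbf Y]$ and $\varphi_\beta=\mathbb E[\varphi(\mathbf X')|\mathbf Y]$. Both have mean zero. Since $\mathbf X$ and $\mathbf X'$ are independent given $\mathbf Y$, we have $\mathbb E[\varphi_\alpha\varphi_\beta]<0$. Also,
$$
A_k(\mathbf y)=(1+\zeta\varphi_\alpha)\prod_jA(y_j),\qquad B_k(\mathbf y)=(1+\zeta\varphi_\beta)\prod_jB(y_j).
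$$

If $\rho>0$, Lemma 1(a) shows that the bracket in (9) equals $-E_r(R,T)+k^{-1}\log\Xi$, where
$$
\Xi=\mathbb E\big[(1+\zeta\varphi_\alpha)(1+\zeta\varphi_\beta)^\rho\big]
=1+\rho\zeta^2\Big(\mathbb E[\varphi_\alpha\varphi_\beta]-\frac{1-\rho}2\,\mathbb E[\varphi_\beta^2]\Big)+O(\zeta^3).
$$
For small $\zeta$ we have $\Xi<1$, and the claim follows.

If $\rho=0$, keep $u,a,b$ and use (9) with a small $\rho'>0$ and $s=\rho'u$. The bracket vanishes at $\rho'=0$, and its derivative there is
$$
R+uT-u\,\mathbb E_Q\log W(Y|X)+\mathbb E_Q\log B(Y)+\frac1k\,\mathbb E\big[(1+\zeta\varphi_\alpha)\log(1+\zeta\varphi_\beta)\big].
$$
The first four terms cancel, because $R=u\,\mathbb E_Q\log W(Y|X')-\mathbb E_Q\log B(Y)$. The last expectation is $\zeta^2(\mathbb E[\varphi_\alpha\varphi_\beta]-\mathbb E[\varphi_\beta^2]/2)+O(\zeta^3)$, which is negative for small $\zeta$. Hence $E^*(R,T)>0=E_r(R,T)$. ∎

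### B. Proof of Theorem 1

For small $\delta$ and $\kappa$, Lemma 1(c) shows that every pair in (6) is generated by $(s,1)$. By Lemma 1 and Theorem 2, only the converse remains. We prove it for two channels.

**Proposition 1.** Let $W$ be regular. There are $\delta,\kappa>0$ with the following property. Suppose that $0<R_{\rm cr}-R\le\delta$, that $\varepsilon\le\kappa(R_{\rm cr}-R)$, and that the law $Q$ of Lemma 1(c) is reversible. Then every code sequence of rate $R$ satisfies
$$
\Gamma(\mathcal C;W_1,W_2,T)\gtrsim e^{-n(E_0-R)},\qquad E_0=E_0(W_1,W_2,T).
$$

Below, the positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $W$ and $P$. We use a parameter $\eta$ such that both $\eta$ and $\varepsilon/\eta$ are sufficiently small. It is enough to show that every subsequence of blocklengths has a further subsequence on which the bound holds, so we pass to subsequences freely.

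**Step 1: the auxiliary channel.** Let $Z$ take values in $\mathcal Y$. For a channel $K(z|x,y)$, define
$$
F_K(x,x',z)=\sum_yQ(x,x',y)K(z|x,y),\qquad U_K(y|x,x',z)=\frac{Q(x,x',y)K(z|x,y)}{F_K(x,x',z)},
$$
$$
L(x,x',y)=T+\log\frac{W_2(y|x')}{W_1(y|x)},\qquad \mu_K(x,x',z)=\sum_yU_K(y|x,x',z)\,L(x,x',y).
$$
Note that $\langle F_K,\mu_K\rangle=\mathbb E_QL=0$. Call $K$ *admissible* if $K(z|x,y)\in[\eta/(2|\mathcal Y|),\,2\eta/|\mathcal Y|]$ whenever $z\ne y$.

Start from $K_0(z|x,y)=(1-\eta)1\{z=y\}+\eta/|\mathcal Y|$, and put
$$
\Delta(x,x',z)=\tfrac12\big[F_{K_0}(x',x,z)-F_{K_0}(x,x',z)\big].
$$
Since $Q^0$ is symmetric in $(x,x')$, we have $\Delta=O(\varepsilon)$. Reversibility gives $\sum_z\Delta(x,x',z)=0$. This is its only use in the proof.

By regularity, the vectors $\beta_y$ span $\mathbb R^{\mathcal X}$, uniformly for small $\varepsilon$. So there are bounded vectors $\gamma_y$ with $\sum_y\beta_y(x')\gamma_y(x'')=1\{x'=x''\}$. Define
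$$
K_*(z|x,y)=K_0(z|x,y)+\frac1{Q_{XY}(x,y)}\sum_{x''}\gamma_y(x'')\,\Delta(x,x'',z).
$$
Its rows sum to one and $K_*=K_0+O(\varepsilon)$, so it is an admissible channel. Moreover, $F:=F_{K_*}=F_{K_0}+\Delta$ is symmetric in $(x,x')$. Information measures of $(X,X',Z)$ will refer to $F$.

We choose $\eta$ so that
$$
R=I(X;Z)+r,\qquad r=\eta^{3/2}.\tag{10}
$$
To see that this is possible, note that smoothness and convexity of mutual information in the channel give
$$
R_{\rm cr}-C\eta-C\varepsilon\le I(X;Z)\le(1-\eta)R_{\rm cr}+C\varepsilon .
$$
By continuity, (10) has a solution $\eta$ within constant factors of $R_{\rm cr}-R$. Thus $\eta$ and $\varepsilon/\eta$ are small when $\delta$ and $\kappa$ are.

**Step 2: a positive definite overlap.** Let $\pi=F_{XZ}=F_{X'Z}$. Let $\mathcal V$ be the set of laws of $(X,X',Z)$ for which both of these marginals equal $\pi$. Let $\Pi\in\mathcal V$ make $X$ and $X'$ independent given $Z$. Call a function *additive* if it has the form $f(x,z)+g(x',z)$. An additive function has the same mean under all members of $\mathcal V$.

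With $J^0=Q^0_{XX'}$, we have $F(x,x',z)=(1-\eta)Q^0(x,x',z)+\eta J^0(x,x')/|\mathcal Y|+O(\varepsilon)$. Hence
$$
G(x,x',z):=\log\frac{F(x,x',z)}{(1-\eta)Q^0(x,x',z)}=\frac{\eta\,J^0(x,x')}{|\mathcal Y|\,q^0(z)\beta^0_z(x)\beta^0_z(x')}+O(\eta^2+\varepsilon).
$$
The matrix $J^0=\sum_yq^0(y)\beta^0_y(\beta^0_y)^{\mathsf T}$ is positive definite. So each $G_z=G(\cdot,\cdot,z)$ is symmetric, with eigenvalues in $[c\eta,C\eta]$.

Since $\log Q^0$ is additive, we may define, for $V\in\mathcal V$,
$$
t(V)=\langle V-\Pi,G\rangle=\langle V-\Pi,\log F\rangle .
$$
Put $\tau=t(F)=D(F\|\Pi)+D(\Pi\|F)$ and $\iota=I(X;X'|Z)=D(F\|\Pi)$. We have $|F-\Pi|=O(\eta)$. Also $F\ne\Pi$, because an additive $G$ would vanish as a quadratic form on zero-sum vectors. Therefore
$$
0<\iota\le\tau=O(\eta^2),\qquad r>\tau+\tau\log(1/\tau).\tag{11}
$$

Write $\mu_*=\mu_{K_*}$. It differs by $O(\eta)$ from the additive function $L(x,x',z)$. It differs by $O(\varepsilon)$ from its value at $\varepsilon=0$, which is antisymmetric in $(x,x')$. Consequently, for laws $V,V'$ with the same $(X,Z)$ and $(X',Z)$ marginals,
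$$
|\langle V-V',\mu_*\rangle|\le C\eta\,|V-V'|,\qquad\text{and}\qquad |\langle V,\mu_*\rangle|\le C\varepsilon\ \text{ if $V$ is symmetric.}\tag{12}
$$

**Step 3: from pairs of codewords to errors.** Choose joint types $\pi_n\to\pi$ with first marginal $P_n$. Define $\Pi_n$ from $\pi_n$ as above, and let $t_n(V)=\langle V-\Pi_n,G\rangle$. The *sphere* of $\mathbf z$ is the set of indices $m$ for which $(\mathbf x_m,\mathbf z)$ has type $\pi_n$. The sum of the sizes of all spheres is $S\doteq Me^{nH(Z|X)}$. Fix a constant $d>0$ with $\Pi\{X\ne X'\}\ge3d$.

**Lemma 2.** For each $\mathbf z$ and each $m$ in its sphere, let $\mathcal N(m,\mathbf z)$ be a possibly empty set of other indices in that sphere. Suppose that:

- every $m'\in\mathcal N(m,\mathbf z)$ gives a triple $(\mathbf x_m,\mathbf x_{m'},\mathbf z)$ of type $V_n$, where $V_n\to V$;
- $\max|\mathcal N(m,\mathbf z)|\lesssim e^{nr}$, and the words in each set are at mutual Hamming distance at least $dn$.

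Let $N=\sum_{m,\mathbf z}|\mathcal N(m,\mathbf z)|$. Then, for every admissible $K$,
$$
\Gamma\gtrsim e^{-n(E_0-R)}\cdot\frac NS\,\exp\Big\{n\Big[\iota-r+t(V)-\tau+\Big\langle V,\log\frac{F_K}F\Big\rangle-|\langle V,\mu_K\rangle|\Big]\Big\}.\tag{13}
$$

*Proof.* For $y\ne z$,
$$
U_K(y|x,x',z)=(1+O(\eta))\,\frac{K(z|x,y)\,Q_{XY}(x,y)}{Q_{XY}(x,z)}\cdot\frac{\beta_y(x')}{\beta_z(x')}.
$$
The first fraction is of order $\eta$. If $x'\ne x''$, the spanning property gives a $y$ at which the last fraction differs for $x'$ and $x''$ by at least $c$. So $U_K(\cdot|x,x',z)$ and $U_K(\cdot|x,x'',z)$ have Bhattacharyya coefficient at most $1-c\eta$.

Fix $(m,\mathbf z)$. Let $\mathcal D_{m'}$ be disjoint maximum likelihood regions for the laws $U_K(\cdot|\mathbf x_m,\mathbf x_{m'},\mathbf z)$, $m'\in\mathcal N(m,\mathbf z)$. Each law misses its own region with probability at most $e^{nr+o(n)}(1-c\eta)^{dn}$. This tends to zero, because $r=\eta^{3/2}$. By Chebyshev's inequality, we may shrink $\mathcal D_{m'}$ so that it keeps probability at least $1/2$ and, on it,
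$$
\sum_iL(x_{m,i},x_{m',i},y_i)=n\langle V,\mu_K\rangle+o(n).
$$

For $\rho=1$, (2) reads $Q=P(x)P(x')e^{a(x)+b(x')-\Lambda}W_1(y|x)^{1-s}W_2(y|x')^s$, and $E_0=-\Lambda-sT$. Since $\min\{f,g\}\ge f^{1-s}g^se^{-|\log(g/f)|}$, on $\mathcal D_{m'}$ we have
$$
\min\{W_1(\mathbf y|\mathbf x_m),e^{nT}W_2(\mathbf y|\mathbf x_{m'})\}\gtrsim Q(\mathbf x_m,\mathbf x_{m'},\mathbf y)\,e^{n[2H(P)-E_0-|\langle V,\mu_K\rangle|]}.
$$
Insert $1=\sum_{\mathbf z}K(\mathbf z|\mathbf x_m,\mathbf y)$ into (1). For each $(m,\mathbf z)$, restrict $\mathbf y$ to the disjoint sets $\mathcal D_{m'}$, and use $QK=F_KU_K$. This gives
$$
\Gamma\gtrsim\frac NM\exp\big\{n\big[2H(P)-E_0+\langle V,\log F_K\rangle-|\langle V,\mu_K\rangle|\big]\big\}.
$$
Finally, $\langle V,\log F\rangle=t(V)-\tau-H(X,X',Z)$, and by (10),
$$
2H(P)+H(Z|X)-H(X,X',Z)=I(X';Z)+\iota=R-r+\iota .
$$
Together these yield (13). ∎

The next lemma disposes of the last two terms in (13) when $V$ is near $F$. It is proved in Appendix B.

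**Lemma 3.** There is $\delta_0>0$, depending only on $W$ and $P$, such that for every $V\in\mathcal V$ with $|V-F|\le\delta_0$, some admissible $K$ satisfies $\langle V,\mu_K\rangle=0$ and $\langle V,\log(F_K/F)\rangle\ge0$.

**Step 4: removing strongly correlated pairs.** Let $m\ne m'$ lie in the sphere of $\mathbf z$. By the type of the pair we mean that of $(\mathbf x_m,\mathbf x_{m'},\mathbf z)$. Call $m'$ a *close partner* of $m$ if this type $V$ satisfies
$$
t_n(V)-|\langle V,\mu_*\rangle|\ge2r .
$$

Suppose that at least $S/2$ of the pairs $(m,\mathbf z)$ have a close partner. A fraction $1/\mathrm{poly}(n)$ of them have a partner of one common type. Apply Lemma 2 with one such partner in each set and $K=K_*$. Then $N\doteq S$, and the bracket in (13) is at least $\iota+r-\tau>0$. The proposition follows in this case.

Otherwise, delete from each sphere all indices that have a close partner there. The remaining sizes sum to at least $S/2$. Put $\delta_1=\min\{\delta_0/2,d\}$. The following lemma is also proved in Appendix B.

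**Lemma 4.** There is a constant $N_0$ with the following property. In a subset of a sphere containing no close partners, each index has fewer than $N_0$ partners of any one type $V$ with $|V-\Pi_n|\ge\delta_1$.

Join two remaining indices of a sphere if their type is at distance at least $\delta_1$ from $\Pi_n$. By Lemma 4 this graph has polynomially bounded degree. So we can keep an independent set containing a fraction $1/\mathrm{poly}(n)$ of its vertices. Any two kept words in a sphere have a type within $\delta_1$ of $\Pi_n$, and hence Hamming distance at least $dn$.

There are $\doteq e^{nH(Z)}$ possible centers $\mathbf z$. By (10), the mean number of kept indices per center is $\doteq e^{nr}$. Let $g$ be the integer part of half this mean. Split the kept indices of each sphere into groups of size exactly $g$, and discard the remainders. At most half of all kept indices are lost, so the sizes of the groups still sum to $\doteq S$.

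**Step 5: counting pairs.** Fix $\mathbf z$, and let $\mathcal T$ be the set of all words having joint type $\pi_n$ with $\mathbf z$. For $\mathbf x\in\mathcal T$, define
$$
w(\mathbf x)=n^{-1/2}\big(1_{x_i}-\pi_n(\cdot|z_i)\big)_{i\le n}\in(\mathbb R^{\mathcal X})^n ,
$$
where $1_x$ is the indicator vector of $x$. Its Euclidean norm is at most one. If $(\mathbf x,\mathbf x',\mathbf z)$ has type $V$, then direct expansion gives
$$
V-\Pi_n=\Phi\big(w(\mathbf x),w(\mathbf x')\big),\qquad \Phi(w,w')(x,x',z):=\sum_{i:z_i=z}w_i(x)\,w_i'(x').\tag{14}
$$
Thus $t_n(V)=\sum_iw_i^{\mathsf T}G_{z_i}w'_i$ is a positive semidefinite kernel on $\mathcal T$, bounded in absolute value by $C\eta<1/2$.

Let $k$ be the even integer nearest to $n\tau$, and consider the kernel
$$
p=t_n^{\,k}\,(t_n+1/n).
$$
It is positive semidefinite by the Schur product theorem. It is invariant under the coordinate permutations that fix $\mathbf z$, and these act transitively on $\mathcal T$. So its row sums are constant, and $p-\bar p$ is positive semidefinite, where $\bar p$ is the mean of $p$ over $\mathcal T^2$. Hence the sum of $p$ over the $g^2$ ordered pairs of any group is at least $g^2\bar p$.

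The mean of $t_n^{k+1}$ is nonnegative, and $t_n^k\ge0$ pointwise. For a suitable sequence of types tending to $F$, a fraction $\doteq e^{-n\iota}$ of $\mathcal T^2$ has that type. Therefore
$$
\bar p\gtrsim\tau^ke^{-n\iota}.
$$

By (11), $g\bar p\to\infty$. The $g$ diagonal terms, each at most one, are thus negligible compared with $g^2\bar p$. So are the terms with $t_n\le0$, each of which is at most $n^{-k-1}$. For $t_n>0$, the inequality $\log v\le v-1$ gives $p\le\tau^ke^{n(t_n-\tau)+o(n)}$. Summing over all groups, we obtain
$$
\sum_{\text{groups}}\ \sum_{m\ne m'}e^{n(t_n-\tau)}\gtrsim S\,e^{n(r-\iota)} .
$$

There are polynomially many types. So some type $V_n$ is taken by $N$ ordered pairs within groups, where
$$
\frac NS\gtrsim e^{n[r-\iota+\tau-t_n(V_n)]}.\tag{15}
$$
Along a subsequence, $V_n\to V\in\mathcal V$, and $|V-F|\le\delta_1+O(\eta)\le\delta_0$.

Let $\mathcal N(m,\mathbf z)$ be the partners of type $V_n$ in the group of $m$. These sets meet the conditions of Lemma 2. Apply that lemma with the channel $K$ supplied by Lemma 3. Then (13) and (15) give $\Gamma\gtrsim e^{-n(E_0-R)}$. This proves Proposition 1 and Theorem 1. ∎

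### C. Proof of Theorem 3

Write $T'=e_2(\theta')-e_1(\theta)$. Take $\kappa$ small enough that Proposition 1 applies to every triple $(W_\theta,W_{\theta'},T')$. This can also be arranged for the targets (5), because $E(\theta)$ is Lipschitz in $W_\theta$ by Lemma 1(c).

If $(e_1,e_2)$ is universally achievable, then
$$
\Gamma(\mathcal C;W_\theta,W_{\theta'},T')\le\Pr\nolimits_\theta\{\mathcal E_1\}+e^{nT'}\Pr\nolimits_{\theta'}\{\mathcal E_2\}\lesssim e^{-ne_1(\theta)}.
$$
Proposition 1 now gives (7).

For the direct part we use the decoder of [4], with two metrics. Put $f_i(\mathbf x,\mathbf y)=\max_\theta e^{ne_i(\theta)}W_\theta(\mathbf y|\mathbf x)$, and accept $m$ when
$$
f_1(\mathbf x_m,\mathbf y)>\sum_{m'\ne m}f_2(\mathbf x_{m'},\mathbf y).
$$
These regions are disjoint if $e_2\ge e_1$. The maximizing $\theta$ depends only on the joint type, so it can be taken in a set $\Theta_n$ of polynomial size. Therefore
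$$
\begin{aligned}
\sum_{i=1,2}\max_\theta e^{ne_i(\theta)}\Pr\nolimits_\theta\{\mathcal E_i\}
&\le\frac1M\sum_{m,\mathbf y}\min\Big\{f_1(\mathbf x_m,\mathbf y),\sum_{m'\ne m}f_2(\mathbf x_{m'},\mathbf y)\Big\}\\
&\le\sum_{\theta,\theta'\in\Theta_n}e^{ne_1(\theta)}\,\Gamma(\mathcal C;W_\theta,W_{\theta'},T').
\end{aligned}
$$
Apply (9) with $k=\rho=1$. It holds uniformly in $(\theta,\theta')$, since the optimal weights $a,b$ are bounded. Under (7), the ensemble average of the right side is $\lesssim1$. This proves (a), and shows that the ensemble attains every achievable pair.

In (b), the optimality of $E(\theta)$ is Proposition 1 with $W_1=W_2=W_\theta$. The argument just given shows that $\xi^{\rm opt}=\xi^*$. Substitute (4) and (5) into (7) and solve for $\xi$, using $E(\theta)>0$. The result is (8). ∎

### D. Proof of Corollary 1

By Remark 1 we may take $P$ uniform. We may also shrink the neighborhood so that Theorem 3 applies. Let $c_\theta(\omega)=-\omega\log\theta-(1-\omega)\log(1-\theta)$. Here $a=b=0$, and
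$$
\Omega(s;W_\theta,W_{\theta'})=\min_{\omega,\omega'}\big[\log2-h(\omega)-h(\omega')+(1-s)c_\theta(\omega)+s\,c_{\theta'}(\omega')\big].
$$
Put $l_\theta=c_\theta-E(\theta)$. If $\xi=1$ were achievable, (7) would imply, for all $\theta,\theta',\omega,\omega'$,
$$
\log2-R-h(\omega)-h(\omega')+\max\{l_\theta(\omega),\,l_{\theta'}(\omega')-T\}\ge0.\tag{16}
$$

Let $\omega_\theta,\omega'_\theta\in(0,1/2)$ be the crossover probabilities of $Q_{XY}$ and $Q_{X'Y}$ for the channel $W_\theta$. They are continuous in $\theta$, and distinct because $T\ne0$. At these values, with $\theta'=\theta$, (16) is an equality and the two entries of the maximum agree.

If $l_{\theta'}(\omega'_\theta)<l_\theta(\omega'_\theta)$, a slight increase of $\omega'$ would violate (16). If $l_{\theta'}(\omega_\theta)<l_\theta(\omega_\theta)$, a slight increase of $\omega$ would violate (16) for the pair $(\theta',\theta)$. So the affine function $l_{\theta'}-l_\theta$ is nonnegative between $\omega_\theta$ and $\omega'_\theta$. By symmetry, it is nonpositive between $\omega_{\theta'}$ and $\omega'_{\theta'}$.

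For $\theta'\ne\theta$ close to $\theta$, these two intervals share a subinterval of positive length. The function then vanishes identically. This is impossible, since $l_\theta$ and $l_{\theta'}$ have different slopes. ∎

## Appendix A: Proof of Lemma 1

(a) Write $D=D(Q_{XY}\|P\times W)$ and $I=I_Q(X';Y)$. Since $a$ and $b$ are centered, (2) gives
$$
D=-s\,\mathbb E_Q\log W(Y|X)+\rho\,\mathbb E_Q\log B(Y)-\Lambda,\qquad I=u\,\mathbb E_Q\log W(Y|X')-\mathbb E_Q\log B(Y).
$$
Hence $D+\rho I=-\Lambda-sT$. As $(1-\rho)(I-R)=0$, the two expressions in the statement agree. The bound (9) with $k=1$ shows that $E_r$ is at least their common value.

For the reverse inequality, choose joint types tending to $Q_{XY}$ and $Q_{X'Y}$, with input marginal $P_n$ and a common output marginal. The transmitted word and the output have the first type with probability $\doteq e^{-nD}$. Given this, some other codeword has the second type with probability $\doteq e^{-n(I-R)}$. On that event, $e^{nT}W(\mathbf y|\mathbf x_{m'})\doteq W(\mathbf y|\mathbf x_m)$. So $\mathbb E\,\Gamma\gtrsim e^{-n(D+I-R)}$.

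(b) The matrix $J$ is obtained from $N_s$ by scaling rows and columns, which does not affect (3). So symmetry of $J$ implies (3). Conversely, fixing $x''$ in (3) shows that $\log[J(x,x')/J(x',x)]=f(x)-f(x')$ for some $f$. The two marginals of $J$ are equal, so $D(J\|J^{\mathsf T})=0$.

(c) For $\rho=1$, the function $(a,b,s)\mapsto\Lambda+sT$ is smooth and convex. At $(W,W,0)$, its second derivative in a direction $(\dot a,\dot b,\dot s)$ is the variance, under a law of full support, of
$$
\dot a(X)+\dot b(X')+\dot s\log\frac{W(Y|X')}{W(Y|X)} .
$$
The rows of $W$ are distinct, so this variance vanishes only if $\dot s=0$ and $\dot a,\dot b$ are constant. Being centered, they are then zero. Thus the Hessian is positive definite.

The function is invariant under $(a,b,s)\mapsto(b,a,1-s)$, so its minimum is attained at $s=1/2$, $a=b$. By the implicit function theorem, the minimizer depends smoothly on $(W_1,W_2,T)$. Stationarity in $s$ is the equation $T(s,1)=T$. ∎

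## Appendix B: Proof of Lemmas 3 and 4

*Proof of Lemma 3.* Let $\sigma=|V-F|$. For an array $\nu(x,y,z)$ with entries in $[-1,1]$, define a perturbation $H_\nu$ of a channel by
$$
H_\nu(z|x,y)=\nu(x,y,z)\,\frac{Q_{XY}(x,z)}{Q_{XY}(x,y)}\qquad(z\ne y),
$$
with $H_\nu(y|x,y)$ chosen so that each row sums to zero. At the identity channel $K=1\{z=y\}$, the derivatives in the direction $H_\nu$ are
$$
\partial_\nu\log F_K=H_\nu(z|x,z)+\sum_{y\ne z}\nu(x,y,z)\frac{\beta_y(x')}{\beta_z(x')},\tag{17}
$$
$$
\partial_\nu\mu_K=\sum_{y\ne z}\nu(x,y,z)\frac{\beta_y(x')}{\beta_z(x')}\big[L(x,x',y)-L(x,x',z)\big].\tag{18}
$$
At any admissible $K$ these formulas hold up to $O(\eta)$, because $F_K$ is bounded away from zero. We use two directions.

The first is $\nu_1\equiv1$. For it, (17) is additive, so its inner product with $V-F$ is zero. At $\varepsilon=0$, the function $x\mapsto\log[W(y|x)/W(z|x)]$ equals $2\log[\beta^0_y(x)/\beta^0_z(x)]$ plus a constant. The mean of (18) under $Q^0(x,x',z)$ is therefore
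$$
2\sum_{z,y}q^0(z)\big[D(\beta^0_y\|\beta^0_z)+D(\beta^0_z\|\beta^0_y)\big]>0 .
$$
By continuity, $\langle V,\partial_{\nu_1}\mu_K\rangle\ge c$ for all admissible $K$, once $\delta_0$ and $\eta$ are small.

The second is $\nu_2=\operatorname{sign}\chi$, where
$$
\chi(x,y,z)=\sum_{x'}(V-F)(x,x',z)\,\frac{\beta_y(x')}{\beta_z(x')}.
$$
Note that $\chi(x,z,z)=0$. For this direction, the inner product of (17) with $V-F$ is $|\chi|$. Since the $\beta_y$ span $\mathbb R^{\mathcal X}$, we have $|\chi|\ge c\sigma$.

Now let $K=K_*+\lambda H_{\nu_1}+\eta\sigma H_{\nu_2}$. By (12) and $\langle F,\mu_*\rangle=0$, we have $|\langle V,\mu_K\rangle|\le C\eta\sigma$ at $\lambda=0$. The derivative in $\lambda$ is at least $c$, so some $\lambda=O(\eta\sigma)$ gives $\langle V,\mu_K\rangle=0$. All channels involved are within $O(\eta\delta_0+\varepsilon)$ of $K_0$, and are admissible for small $\delta_0$.

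Finally, $D(F\|F_K)=O(|F-F_K|^2)=O(\eta^2\sigma^2)$. Integrating (17), with its $O(\eta)$ error, along the segment from $K_*$ to $K$ gives
$$
\Big\langle V,\log\frac{F_K}F\Big\rangle=\Big\langle V-F,\log\frac{F_K}F\Big\rangle-D(F\|F_K)\ge c\,\eta\sigma^2-C\eta^2\sigma^2\ge0 .\qquad∎
$$

*Proof of Lemma 4.* The bilinear map in (14) satisfies $|\Phi(w,w')|\le|\mathcal X|\,\|w\|\,\|w'\|$. Also, the Euclidean inner product of $w$ and $w'$ is $\sum_{x,z}\Phi(w,w')(x,x,z)$.

Let $\ell$ be a large integer. Suppose that an index with vector $w_0$ has $N_0$ partners of one type $V$, with $|V-\Pi_n|\ge\delta_1$. Order these partners, and color each pair by its type, rounded to precision $1/\ell$. If $N_0$ is large enough in terms of $\ell$, Ramsey's theorem gives partners with vectors $w_1,\dots,w_{2\ell}$ for which all the arrays $\Phi(w_j,w_k)$, $1\le j<k$, agree within $O(1/\ell)$.

Let $\bar w$ and $\bar w'$ be the averages of the first $\ell$ and the last $\ell$ of these vectors. All off-diagonal inner products agree within $O(1/\ell)$, so $\|\bar w-\bar w'\|^2=O(1/\ell)$. Hence
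$$
\Phi(w_1,w_{2\ell})=\Phi(\bar w,\bar w')+O(1/\ell)=\Phi(\bar w,\bar w)+O(\ell^{-1/2}).
$$
Moreover, $\Phi(w_0,\bar w)=V-\Pi_n$, so $\|\bar w\|\ge\delta_1/|\mathcal X|$.

The array $\bar V=\Pi_n+\Phi(\bar w,\bar w)$ is an average of joint types. It is thus a law with marginals $\pi_n$, and it is symmetric. By the eigenvalue bound for $G_z$, we have $t_n(\bar V)\ge c\eta\delta_1^2$. The type $V'$ of the pair with vectors $(w_1,w_{2\ell})$ is within $O(\ell^{-1/2})$ of $\bar V$. By (12),
$$
t_n(V')-|\langle V',\mu_*\rangle|\ge c\,\eta\delta_1^2-C\eta\,\ell^{-1/2}-C\varepsilon .
$$
Choose $\ell$ in terms of $\delta_1$, and then take $\varepsilon/\eta$ and $\eta$ small. The right side then exceeds $2\eta^{3/2}=2r$. The pair consists of close partners, which is a contradiction. ∎
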